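# Decomposable coherence of mixed states and replica fluctuation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinds Mingo and Jennings showed that two pure states are linked by a coherent work process exactly when their Crooks ratio is given by the effective potential of a work state. For mixed states this equivalence fails. We restore and strengthen it by running the fluctuation experiment on several replicas, each at its own temperature. A state $\rho$ can be split, with energy conserved, into a target $\sigma$ and an uncorrelated work output if and only if certain matrices of Crooks ratios are positive semidefinite. No candidate output is needed: its Hilbert space, Hamiltonian and state are reconstructed from the ratios. The result covers all ranks and spectra, and uses an arbitrarily narrow window of temperatures. If $\rho$ has rank $r$, then $2r^3$ replicas suffice in any dimension, and $r$ replicas can be necessary. We also characterise processes with correlated outputs by an operator form of the Jarzynski equality.

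## 1 Introduction

In mechanics, the work done by a system is recorded by a weight. A quantum weight records more than a number, since it can carry away coherence between energies. Hinds Mingo and Jennings [1] captured this with the *coherent work process*, an energy-conserving transformation $|\psi_0\rangle|0\rangle\to|\psi_1\rangle|\omega\rangle$.

Their key result (Theorem 4.1 of [1]) ties these processes to Åberg's fully quantum fluctuation relation [2]. A process from $\psi_0$ to $\psi_1$ exists if and only if there is a state $\omega$ such that, for all $\beta\ge0$,

$$
\frac{P[\psi_1|\tilde\psi_0]}{P[\psi_0^*|\tilde\psi_1^*]}=e^{-\beta\Delta F+\Lambda(\beta,\omega)},\qquad \Lambda(\beta,\omega)=-\log\operatorname{tr}[\omega e^{-\beta H_A}]. \tag{1}
$$

The theorem is confined to pure states, and the mixed-state theory is left open in [1]. Its proof assumes entire moment generating functions and relies on a result for discrete spectra. Moreover, condition (1) contains the very state $\omega$ whose existence is in question. We therefore ask:

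> *Given two arbitrary quantum states, do their Crooks ratios alone decide whether a coherent work process links them, and do they determine its output?*

We show that the answer to both parts is yes.

### 1.1 Summary of the main results

Section 2 defines coherent work processes for mixed states and shows that (1) does not detect them. Section 3 introduces a Crooks relation for $n$ replicas and arranges its ratios into *Crooks matrices*. Section 4 contains three main results.

- A process $\rho\to\sigma\otimes\omega$ exists if and only if all Crooks matrices are positive semidefinite, and $\omega$ is then unique (Theorem 4.1).
- The number of replicas needed is bounded by a polynomial in the rank of $\rho$, whatever the dimension (Theorem 4.2). The rank-one case recovers the theorem of [1] without its extra assumptions.
- Processes that may correlate the system with the weight are characterised by an operator Jarzynski equality (Theorem 4.5).

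### 1.2 Relation to earlier conversion criteria

For pure states, covariant conversion is governed by convolution of energy distributions [3]. Equivalently, the two characteristic functions must differ by a positive definite factor, as shown by Marvian and Spekkens [4]. Theorem 4.1 is a mixed-state counterpart of that criterion.

For mixed states the closest work is that of van Luijk, Werner and Wilming [5] and of Lai and Zhang [6]. In finite dimension, they use trace invariants to decide whether two *given* states are related by a symmetric unitary, and to cancel catalysts. Our Lemma A.1 is an infinite-dimensional version of this Specht-type argument. Such results can verify a proposed $\omega$. Our problem is to decide whether any $\omega$ exists.

General covariant conversion in finite dimension has complete entropic conditions [7] and a known asymptotic rate [8]. Theorem 4.5 is an exact criterion valid in any dimension. Its proof uses the familiar duality between a channel and its complement [9].

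Reconstruction from positivity also has a long history. We borrow the averaging over fresh replicas, and the use of antisymmetrisers to force integer multiplicities, from the Olshanski–Okounkov approach to Thoma's theorem [10]. Similar arguments appear for gravitational path integrals [11].

The nearest mathematical relative of Theorem 4.1 is the classification by Dudko and Nessonov [12] of permutation-invariant states on infinite wreath products. It concerns functions on a whole group, uses infinitely many replicas, and includes sectors that come from no density operator. Our data are known only on a window of temperatures, those sectors have to be excluded, and in Theorem 4.2 only finitely many replicas are available.

## 2 Coherent work processes between mixed states

A system is a separable Hilbert space with a self-adjoint Hamiltonian $H$. Every state is understood to come with its system. We fix a non-empty open interval $J\subset(0,\infty)$ of inverse temperatures, and call $\rho$ *admissible* if $\operatorname{tr}[\rho e^{-\beta H}]<\infty$ for all $\beta\in J$. Without this the fluctuation relation is undefined. It holds for every state if $H$ is bounded below.

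Let $\mathcal H_\rho$ be the closed span of the subspaces $e^{-iHt}\operatorname{supp}\rho$, $t\in\mathbb R$. We write $\rho\cong\rho'$ if a unitary $U:\mathcal H_\rho\to\mathcal H_{\rho'}$ intertwines the two time evolutions and satisfies $U\rho U^\dagger=\rho'$. There are two natural mixed-state processes.

1. A *coherent work process* $\rho\xrightarrow{\omega}\sigma$ means $\rho\cong\sigma\otimes\omega$, where $\omega$ is a state of an auxiliary system $A$ and the Hamiltonians add. This keeps the statistical independence that defines the pure-state notion.
2. A *general process* from $\rho$ to $\sigma$ means $\rho\cong\tau$, where $\tau$ has marginals $\sigma$ and $\omega$. This is the notion proposed in Section 4.2 of [1].

They coincide when $\sigma$ is pure.

If $\rho$ and $\sigma$ belong to the same system $S$, either process is implemented by an energy-conserving unitary on $SA$ acting on $\rho\otimes|0\rangle\langle0|$. To see this, add a zero-energy level $|0\rangle$ to $A$. The subspaces $\mathcal H_\rho\otimes|0\rangle$ and $\mathcal H_\tau$ are then orthogonal and invariant under time evolution. Exchange them by $U$ and $U^\dagger$, and act trivially elsewhere.

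### 2.1 Why one copy is not enough

For admissible $\rho$ and $\beta\in J$, define the positive, injective, trace-class operator

$$
Z_\rho(\beta)=(e^{-\beta H/2}\rho^{1/2})^\dagger(e^{-\beta H/2}\rho^{1/2})
$$

on $\operatorname{supp}\rho$. For a *word* $w=(\beta_1,\dots,\beta_n)$, set

$$
z_\rho(w)=\operatorname{tr}[Z_\rho(\beta_1)\cdots Z_\rho(\beta_n)]. \tag{2}
$$

These functions are invariant under $\cong$ and multiplicative under tensor products. For one letter, $z_\rho(\beta)=e^{-\Lambda(\beta,\rho)}$. Condition (1) then says that $z_\rho(\beta)=z_\sigma(\beta)z_\omega(\beta)$.

**Example 2.1.** Let $r\ge3$, $0<\epsilon<1/2$ and $H=\sum_{l=0}^{r-1}l\,|l\rangle\langle l|$. Define the full-rank states

$$
\rho_\pm=\frac{1+\epsilon(T_\pm+T_\pm^\dagger)}{r},\qquad T_\pm=\sum_{l=0}^{r-2}|l+1\rangle\langle l|\pm|0\rangle\langle r-1| .
$$

For a word of length $n$, (2) is a sum over closed $n$-step walks on a ring. If $n<r$, each walk crosses the marked edge an even number of times, so $z_{\rho_+}(w)=z_{\rho_-}(w)$. In particular, (1) holds with $\omega=|0\rangle\langle0|$.

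Yet there is no coherent work process in either direction. Equal ranks would force $\omega$ to be pure, and hence the two spectra to agree. But $\operatorname{tr}\rho_+^r-\operatorname{tr}\rho_-^r=4r(\epsilon/r)^r\neq0$. A similar loop phase for $r=3$ is used in [6].

## 3 Replica fluctuation relations

### 3.1 A Crooks relation at several temperatures

Take $n$ replicas of the experiment of [1,2]. Replica $l$ has its own bath at inverse temperature $\beta_l$, with free energy change $\Delta F_l$. Its dynamics conserves energy and is invariant under time reversal, which acts on operators by transposition.

Let $V$ be the joint unitary, and let $\mathbf G=\bigotimes_l e^{-\beta_l(H+H_{B_l})}$. Let $\Pi_0$ and $\Pi_1$ project onto the initial and final sectors of all the baths. For POVM elements $X,Y$ on the $n$ systems, put $\mathbf X=X\otimes\Pi_0$ and $\mathbf Y=Y\otimes\Pi_1$, and assume that their Gibbs weights are finite. The probability of finding $Y$ after preparing the Gibbs rescaling of $X$ is

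$$
P[Y|\tilde X]=\frac{\operatorname{tr}[\mathbf YV\mathbf G^{1/2}\mathbf X\mathbf G^{1/2}V^\dagger]}{\operatorname{tr}[\mathbf G\mathbf X]} .
$$

We have $V^T=V$, $\mathbf G^T=\mathbf G$ and $[V,\mathbf G]=0$. As in [1], transposing inside the trace shows that the numerator equals that of $P[X^*|\tilde Y^*]$. So with $G=\bigotimes_l e^{-\beta_lH}$, and whenever the probabilities are non-zero,

$$
C(Y|X):=\frac{\operatorname{tr}[GY]}{\operatorname{tr}[GX]}=e^{\sum_l\beta_l\Delta F_l}\,\frac{P[Y|\tilde X]}{P[X^*|\tilde Y^*]} . \tag{3}
$$

Now write the cyclic shift of the replicas in spectral form as $\sum_j\zeta^jQ_j$, with $\zeta=e^{2\pi i/n}$, as in the cycle test [13]. Each $Q_j\rho^{\otimes n}$ is a POVM element. With the appropriate orientation of the shift, $\sum_j\zeta^j\operatorname{tr}[GQ_j\rho^{\otimes n}]=z_\rho(w)$. Hence, for any reference element $X$,

$$
R(w):=\frac{z_\rho(w)}{z_\sigma(w)}=\frac{\sum_j\zeta^j\,C(Q_j\rho^{\otimes n}|X)}{\sum_j\zeta^j\,C(Q_j\sigma^{\otimes n}|X)} . \tag{4}
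$$

Thus $R$ is determined by Crooks ratios. States of two different systems are handled by taking the direct sum of the systems.

### 3.2 Crooks matrices

For a permutation $\pi\in S_n$ and $\vec\beta\in J^n$, define

$$
R_\pi(\vec\beta)=\prod_{\text{cycles of }\pi}R(\beta_l,\beta_{\pi(l)},\beta_{\pi^2(l)},\dots),
$$

where $l$ is any element of the cycle. Given finitely many pairs $(\pi_i,\vec b_i)\in S_n\times J^n$, the *Crooks matrix of order $n$* is

$$
K_{ij}=R_{\pi_i^{-1}\pi_j}\Big(\frac{\vec b_i+\vec b_j}{2}\Big). \tag{5}
$$

The denominator $z_\sigma$ can vanish on a set of measure zero. We only consider matrices whose entries are all defined.

## 4 Coherent work processes and positivity of Crooks ratios

**Theorem 4.1 (Positivity and coherent work processes).** *For admissible states $\rho$ and $\sigma$, the following are equivalent.*

1. *There is a coherent work process $\rho\xrightarrow{\omega}\sigma$.*
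2. *There is an admissible state $\omega$ with $z_\rho(w)=z_\sigma(w)z_\omega(w)$ for all words over $J$.*
3. *Every Crooks matrix is positive semidefinite.*

*The same states $\omega$ occur in 1 and 2, and they are unique up to $\cong$.*

The proof is in Appendix B. For states of finite rank the hierarchy of conditions terminates.

**Theorem 4.2 (Finitely many replicas).** *Let $\rho$ and $\sigma$ be admissible, with ranks $r<\infty$ and $r'\le\infty$. Let $N$ be an integer with*

$$
N\ge\max\{r^2+1,\ 2(r/r')^3\};
$$

*in particular $N=2r^3$ is allowed. A coherent work process from $\rho$ to $\sigma$ exists if and only if all Crooks matrices of order at most $N$ are positive semidefinite. If $\sigma$ is pure, orders at most $r$ suffice. For every $r\ge3$ there are pairs of rank-$r$ states for which orders below $r$ do not suffice.*

The proof is in Appendix C.

### 4.1 Physical interpretation

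For pure states only order one is needed. If (1) holds on $J$, the matrices of order one are Gram matrices, so a process exists. This recovers Theorem 4.1 of [1], whose choice of sign amounts to exchanging $\rho$ and $\sigma$. Neither discrete spectra nor finite cumulants are required.

The smallest Crooks matrices have a direct meaning in terms of the Gibbs rescaling $\Gamma(\rho)\propto e^{-\beta H/2}\rho e^{-\beta H/2}$.

- At order one, $\log R(\beta)$ must be convex. This says that the energy variance of $\Gamma(\sigma)$ is at most that of $\Gamma(\rho)$.
- At order two, $R(\beta,\beta)\le R(\beta)^2$. This says that $\Gamma(\sigma)$ is at least as pure as $\Gamma(\rho)$.

Theorem 4.1 shows that the full family of such inequalities is complete.

### 4.2 Multiple processes and infinite decomposability

The next result includes the transformations between multipartite product states that are raised in Section 2.5 of [1]. Parts 1 and 2 extend the finite-dimensional arguments of [5,6].

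**Corollary 4.3.** *For admissible states the following hold.*

1. *$\bigotimes_{i=1}^a\rho_i\cong\bigotimes_{j=1}^b\sigma_j$ if and only if $\prod_iz_{\rho_i}=\prod_jz_{\sigma_j}$.*
2. *If $\rho\otimes\eta\xrightarrow{\omega}\sigma\otimes\eta$ for some catalyst $\eta$, then $\rho\xrightarrow{\omega}\sigma$.*
3. *A coherent work process from $\rho^{\otimes m}$ to $\sigma^{\otimes m}$ exists if and only if the entrywise $m$th power of every Crooks matrix of $(\rho,\sigma)$ is positive semidefinite.*

Coherent states of an oscillator can be split into any number of identical parts [1]. Any amount of mixedness destroys this property.

**Proposition 4.4.** *An admissible state $\rho$ has a decomposition $\rho\cong\rho_m^{\otimes m}$ for every $m$ if and only if it is pure and its energy distribution is infinitely divisible.*

### 4.3 Correlated work outputs

An *instrument* assigns completely positive maps $\mathcal I(\Delta)$ to Borel sets $\Delta\subset\mathbb R$, countably additively, with $\mathcal I(\mathbb R)$ trace preserving. In a general process an instrument takes the place of the work distribution.

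**Theorem 4.5 (Operator Jarzynski equality).** *Let $\rho$ and $\sigma$ be admissible.*

1. *A general process from $\rho$ to $\sigma$ exists if and only if there is an instrument from $\operatorname{supp}\sigma$ to $\operatorname{supp}\rho$ such that, as quadratic forms,*
$$
Z_\rho(\beta)=\int e^{-\beta E}\,\mathcal I(dE)[Z_\sigma(\beta)]\qquad\text{for all }\beta\in J. \tag{6}
$$
2. *Suppose that $\rho$ has finite entropy, and that a general process has joint output $\tau$ with admissible work marginal $\omega$. Then $z_\rho=z_\sigma z_\omega$ on all words if and only if $\tau=\sigma\otimes\omega$.*

To read (6) as a fluctuation relation, take a non-zero POVM element $M$ on $\operatorname{supp}\rho$. Set $X=\rho^{1/2}M\rho^{1/2}$ and $Y(dE)=\sigma^{1/2}\mathcal I^\dagger(dE)[M]\sigma^{1/2}$. Then (6) states that

$$
\int e^{-\beta E}\,C(Y(dE)|X)=1
$$

for every $M$. Part 2 shows that, at finite entropy, the work state alone accounts for the replica ratios exactly when the output is uncorrelated.

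The results of Sections 4.2 and 4.3 are proved in Appendix D.

## 5 Outlook

The correspondence between coherent work and fluctuation relations extends to mixed states, and it becomes a test that involves only Crooks ratios. Three questions remain open.

The worst-case number of replicas lies between $r$ and $2r^3$, and we do not know its true growth. Our results are exact, whereas an experiment would need a version with finite precision and finitely many temperatures. Finally, Theorem 4.5 still contains an unknown instrument, and it would be useful to eliminate it as Theorem 4.1 eliminates the unknown work state.

## References

[1] E. Hinds Mingo and D. Jennings, *Decomposable coherence and quantum fluctuation relations*, Quantum **3**, 202 (2019).

[2] J. Åberg, Phys. Rev. X **8**, 011019 (2018).

[3] G. Gour and R. W. Spekkens, New J. Phys. **10**, 033023 (2008).

[4] I. Marvian and R. W. Spekkens, New J. Phys. **15**, 033001 (2013).

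[5] L. van Luijk, R. F. Werner and H. Wilming, Quantum **7**, 1166 (2023).

[6] S. Lai and D.-J. Zhang, *Exact catalysts preserve residual symmetries*, arXiv:2612.29838.

[7] G. Gour, D. Jennings, F. Buscemi, R. Duan and I. Marvian, Nat. Commun. **9**, 5352 (2018).

[8] K. Yamaguchi and H. Tajima, arXiv:2609.11926.

[9] C. Bény and O. Oreshkov, Phys. Rev. Lett. **104**, 120501 (2010).

[10] E. Thoma, Math. Z. **85**, 40 (1964); G. Olshanski, Leningrad Math. J. **1**, 983 (1990); A. Okounkov, Funct. Anal. Appl. **28**, 100 (1994).

[11] E. Colafranceschi, X. Dong, D. Marolf and Z. Wang, arXiv:2310.02189; J. McNamara and Z. Wang, arXiv:2607.01322.

[12] A. V. Dudko and N. I. Nessonov, *Invariant states on the wreath product*, arXiv:0903.4987.

[13] M. Oszmaniec, D. J. Brod and E. F. Galvão, New J. Phys. **26**, 013053 (2024).

[14] W. Arveson, *An Invitation to C\*-Algebras* (Springer, 1976), Section 1.4.

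[15] D. V. Widder, Bull. Amer. Math. Soc. **40**, 321 (1934).

[16] Yu. P. Razmyslov, Math. USSR Izv. **8**, 727 (1974); C. Procesi, Adv. Math. **19**, 306 (1976).

[17] C. Procesi, J. Algebra **107**, 63 (1987); R. Rouquier, J. Algebra **180**, 571 (1996).

[18] C. Chevalley, *Théorie des groupes de Lie*, Vol. III (Hermann, 1955).

[19] M. Ozawa, J. Math. Phys. **25**, 79 (1984).

## A Basic properties of the replica functions

### A.1 A good set of temperatures

The map $\beta\mapsto e^{-\beta H/2}\rho^{1/2}$ is holomorphic in Hilbert–Schmidt norm on the strip $0<\operatorname{Re}\beta<\sup J$. By dominated convergence it is continuous up to the imaginary axis. Hence $z_\rho$ is holomorphic on products of this strip, and continuous up to $\operatorname{Re}\beta_l=0$.

Choose $\beta_0$ and $\delta>0$ with $[\beta_0-2\delta,\beta_0+2\delta]\subset J$. For rationals $q_l\in(-1,1)$, the function $\theta\mapsto z_\sigma(\beta_0+\theta q_1,\dots,\beta_0+\theta q_n)$ is analytic on $[-\delta,\delta]$ and positive at $\theta=0$. There are countably many such functions, so some $\theta\in(0,\delta)$ is a zero of none of them. Put

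$$
D=\{\beta_0+\theta q:\ q\in\mathbb Q,\ |q|<1\}.
$$

This set is closed under rational convex combinations, and $R$ is defined on all words over $D$.

Let $\mathcal A$ be the free unital $*$-algebra on self-adjoint letters $x_\beta$, $\beta\in D$. Extend $R$ linearly to the span of the non-empty words. It is cyclic, and $R(a^*)=\overline{R(a)}$.

For any cyclic functional $f$, write $f_\pi(y_1,\dots,y_n)=\prod_{\text{cycles}}f(y_ly_{\pi(l)}\cdots)$. Let $P_\pi|i_1\cdots i_n\rangle=|i_{\pi(1)}\cdots i_{\pi(n)}\rangle$. Then

$$
\operatorname{tr}_\pi(Y_1,\dots,Y_n)=\operatorname{tr}[(Y_1\otimes\cdots\otimes Y_n)P_\pi],\qquad P_{\pi^{-1}\pi'}=P_{\pi'}P_\pi^\dagger. \tag{7}
$$

### A.2 The replica functions determine the state

**Lemma A.1.** *If two admissible states satisfy $z_\rho=z_{\rho'}$ on all words over $D$, then $\rho\cong\rho'$.*

*Proof.* Apply the identity theorem to one letter at a time, and then use continuity. The equality extends to imaginary letters.

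Let $a$ be a linear combination of products $e^{-iHt_0}\rho e^{-iHt_1}\cdots\rho e^{-iHt_n}$ with $n\ge1$. Let $a'$ be the same expression in $\rho'$ and $H'$. These operators form two $*$-algebras of trace-class operators, and $\operatorname{tr}a=\operatorname{tr}a'$. Applying this to $a^\dagger a$ shows that $a\mapsto a'$ is a well-defined $*$-isomorphism.

For self-adjoint $a$, equality of all power traces shows that $a$ and $a'$ have the same non-zero eigenvalues, with multiplicity. So the map is isometric and extends to the norm closures. Eigenvalues are norm continuous, so the extension preserves the ranks of projections.

A C\*-algebra of compact operators is a direct sum of full algebras of compact operators. Its non-degenerate action is fixed, up to a unitary, by the ranks of its minimal projections [14]. Hence $a'=UaU^\dagger$ for a unitary $U:\mathcal H_\rho\to\mathcal H_{\rho'}$. Finally, $(e^{-iHt}a)'=e^{-iH't}a'$ for all $a$, so $U$ intertwines the time evolutions. ∎

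### A.3 Constructing the Hamiltonian of the work output

**Lemma A.2.** *Let $\Omega_\beta$, $\beta\in D$, be positive trace-class operators on a separable Hilbert space. Suppose that $\operatorname{tr}[\Omega_{\beta_1}\cdots\Omega_{\beta_n}]=R(\beta_1,\dots,\beta_n)$ for all words over $D$, and that*

$$
\sum_{i,j}\bar c_ic_j\,\Omega_{(b_i+b_j)/2}\ge0 \tag{8}
$$

*for all finite families $b_i\in D$, $c_i\in\mathbb C$. Then $\rho\cong\sigma\otimes\omega$ for some $\omega$.*

*Proof.* Let $f_v(\beta)=\langle v|\Omega_\beta|v\rangle$. By (8) with $c=(1,-1)$, the function $f_v$ is midpoint convex on $D$, and hence convex for rational weights. It therefore extends continuously to $(\beta_0-\theta,\beta_0+\theta)$.

Widder's theorem [15] states that a continuous function $f$ on an open interval, for which all matrices $[f((b_i+b_j)/2)]$ are positive semidefinite, is the two-sided Laplace transform of a unique positive measure. Thus $f_v(\beta)=\int e^{-\beta E}\mu_v(dE)$.

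Summing $\mu_v$ over any orthonormal basis gives a measure $\mu$ with Laplace transform $R(\beta)$ on $D$. By uniqueness of Laplace transforms, $\mu*\mu_\sigma=\mu_\rho$, where $\mu_\sigma$ and $\mu_\rho$ are the energy distributions. So $\mu$ is a probability measure whose transform is finite on $J$, and $\mu_v\le\|v\|^2\mu$.

Uniqueness and polarisation now give a positive operator measure $M$ with $\mu_v=\langle v|M(\cdot)|v\rangle$ and $\operatorname{tr}M(\mathbb R)=1$. By Naimark's theorem, $M(\cdot)=B^\dagger\Pi(\cdot)B$ for a spectral measure $\Pi$ on a separable space. Define

$$
H_A=\int E\,\Pi(dE),\qquad \omega=BB^\dagger .
$$

Then $\omega$ is a state with energy distribution $\mu$, so it is admissible. The polar decomposition $B=\omega^{1/2}W$ gives $\Omega_\beta=W^\dagger Z_\omega(\beta)W$, where $WW^\dagger$ projects onto $\operatorname{supp}\omega$. Hence $z_\omega=R$ on words over $D$. Lemma A.1, applied to $\rho$ and $\sigma\otimes\omega$, completes the proof. ∎

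## B Proof of the positivity theorem

### B.1 The direct implications

If $\rho\cong\sigma\otimes\omega$, then $\mu_\rho=\mu_\sigma*\mu_\omega$. So $\omega$ is admissible, and statement 2 follows from multiplicativity. Lemma A.1 gives the converse and the uniqueness of $\omega$.

Given statement 2, put $B_i=\bigotimes_le^{-b_{il}H_A/2}\omega^{1/2}$. By (7),

$$
K_{ij}=\operatorname{tr}[(B_iP_{\pi_i})^\dagger(B_jP_{\pi_j})].
$$

This is a Gram matrix, which proves statement 3.

For the rest of this appendix we assume statement 3 and construct the operators required by Lemma A.2.

### B.2 Inserting words between replicas

**Lemma B.1.** *For all $a,a_i\in\mathcal A$, all $\beta,b_i\in D$ and all $m\ge1$,*

$$
\sum_{i,j}R\big(x_{(b_i+b_j)/2}\,a_ja_i^*\big)\ge0, \tag{9}
$$

$$
\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,R_\pi(x_\beta aa^*,\dots,x_\beta aa^*)\ge0. \tag{10}
$$

*Proof.* Take finitely many tuples $(\pi_i,\vec b_i,w_{i,1},\dots,w_{i,m})$, where $\pi_i\in S_m$, $\vec b_i\in D^m$, and the $w_{i,l}$ are possibly empty words over $D$. With $\pi=\pi_i^{-1}\pi_j$, define

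$$
\tilde K_{ij}=R_\pi(y_1,\dots,y_m),\qquad y_l=x_{(b_{il}+b_{jl})/2}\,w_{j,l}\,w_{i,\pi(l)}^* .
$$

We claim that $\tilde K$ is positive semidefinite.

Start with $m$ shared replicas. For each $i$ and each $\nu=1,\dots,L$, add a block with one replica for each letter of $w_{i,1},\dots,w_{i,m}$. Let $s_{i\nu}$ be the permutation whose $l$th cycle runs from shared replica $l$ through the letters of $w_{i,l}$ in this block, and which fixes all other replicas.

Form the Crooks matrix whose index $(i,\nu)$ has permutation $\pi_is_{i\nu}$. Its temperatures are $\vec b_i$ on the shared replicas, while every replica in every block has its own letter as temperature.

Let $(i,\nu)\ne(j,\nu')$. Starting from $l$, the permutation $s_{i\nu}^{-1}\pi s_{j\nu'}$ runs forwards through $w_{j,l}$, then backwards through $w_{i,\pi(l)}$, and arrives at $\pi(l)$. It fixes all other blocks. The matrix entry is therefore

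$$
\frac{g}{g_ig_j}\,\tilde K_{ij},
$$

where $g_i>0$ is the product of $R(\beta)$ over the letters of a block of type $i$, and $g=\prod_ig_i^L$. The diagonal entries are $g\prod_lR(b_{il})$.

Evaluate the quadratic form on the coefficients $c_ig_i/L$ and divide by $g$. The result is $\sum_{ij}\bar c_ic_j\tilde K_{ij}+O(1/L)$. Letting $L\to\infty$ proves the claim.

The case $m=1$ gives (9). For (10), write $a=\sum_wa(w)w$, set every shared temperature to $\beta$, and use the coefficients $\operatorname{sgn}(\pi_i)\prod_la(w_{i,l})$. The quadratic form is then $m!$ times the sum in (10). ∎

### B.3 Reconstruction

By (9), each $\varphi_\beta(a):=R(x_\beta a)$ is a positive functional on $\mathcal A$. Cyclicity gives

$$
\varphi_\beta(a\,x_\gamma\,b)=\varphi_\gamma(b\,x_\beta\,a). \tag{11}
$$

*Step 1: the distribution of one letter.* Let $\kappa=\|Z_\sigma(\beta)\|$ and $\ell_\beta=z_\rho(\beta)/\kappa$. Then

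$$
\varphi_\beta(x_\beta^m)=\frac{\operatorname{tr}Z_\rho(\beta)^{m+1}}{\operatorname{tr}Z_\sigma(\beta)^{m+1}}\le\ell_\beta^{m+1}.
$$

By Hamburger's theorem these are the moments of a compactly supported positive measure $\nu_\beta$.

Let $\nu_\rho=\sum\lambda\delta_\lambda$, summed over the eigenvalues of $Z_\rho(\beta)$ with multiplicity, and define $\nu_\sigma$ likewise. Comparing moments shows that $\nu_\rho$ is the image of $\nu_\sigma\times\nu_\beta$ under multiplication. In particular, $\nu_\rho(\kappa\Delta)\ge\kappa\,\nu_\beta(\Delta)$ for every Borel set $\Delta$. Hence $\nu_\beta$ is concentrated on a countable set $\Sigma_\beta\subset(0,\infty)$.

*Step 2: boundedness.* Fix $a\in\mathcal A$. By (11) and the Cauchy–Schwarz inequality,

$$
|\varphi_\beta(a^*x_\gamma^{m+1}a)|=|\varphi_\gamma(x_\gamma^m\,ax_\beta a^*)|=O(\ell_\gamma^m).
$$

The numbers $\varphi_\beta(a^*x_\gamma^ma)$ are therefore the moments of a positive measure on $[-\ell_\gamma,\ell_\gamma]$. So $\|x_\gamma\|\le\ell_\gamma$ in the GNS representation of every $\varphi_\beta$.

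Let $\mathcal M$ be the von Neumann algebra generated by the direct sum of these representations. It acts on a separable space, and each $\varphi_\beta$ extends to it as a vector functional. By Kaplansky's density theorem, (9)–(11) hold for elements of $\mathcal M$, with $R(x_\beta y)$ read as $\varphi_\beta(y)$.

*Step 3: integrality.* For a projection $p\in\mathcal M$,

$$
\varphi_\beta(p)=0\quad\Longrightarrow\quad px_\beta p=0. \tag{12}
$$

Indeed, the matrix elements of $px_\beta p$ are $\varphi_\gamma(b^*px_\beta pa)=\varphi_\beta(pax_\gamma b^*p)$, and these vanish by Cauchy–Schwarz.

Apply (12) to the spectral projection of $x_\beta$ for the complement of $\Sigma_\beta$. This shows that $x_\beta=\sum_{\lambda\in\Sigma_\beta}\lambda e_\lambda$ with spectral projections $e_\lambda$. By Step 1, $\varphi_\beta$ is supported on $\sum_\lambda e_\lambda$.

Let $p\le e_\lambda$ be a non-zero projection in $\mathcal M$, and put $t=\varphi_\beta(p)/\lambda$. Then $t>0$ by (12). Taking $a=p$ in (10), a cycle of length $c$ contributes $\lambda^ct$. Hence

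$$
\lambda^m\,t(t-1)\cdots(t-m+1)\ge0\qquad\text{for all }m .
$$

So $t$ is a positive integer. It follows that each $e_\lambda$ is a finite sum of minimal projections of $\mathcal M$.

*Step 4: the trace.* By Step 3, every $x_\beta$ and every $\varphi_\beta$ is supported in the atomic summand $\bigoplus_\alpha\mathcal B(\mathcal K_\alpha)$ of $\mathcal M$. Blocks in which all letters vanish carry no weight and can be dropped.

In a remaining block, let $x_{\beta\alpha}$ be the component of $x_\beta$, and let $d_{\beta\alpha}$ be the density of $\varphi_\beta$. Taking $a$ and $b$ of rank one in (11) gives

$$
d_{\beta\alpha}\otimes x_{\gamma\alpha}=x_{\beta\alpha}\otimes d_{\gamma\alpha}.
$$

Choose $\gamma$ and a unit eigenvector $v$ of $x_{\gamma\alpha}$ with eigenvalue $\lambda>0$. Then $d_{\beta\alpha}=m_\alpha x_{\beta\alpha}$ for every $\beta$, where $m_\alpha=\langle v|d_{\gamma\alpha}|v\rangle/\lambda$. By Step 3, $m_\alpha$ is a positive integer. Define

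$$
\Omega_\beta=\bigoplus_\alpha x_{\beta\alpha}\otimes1_{m_\alpha}.
$$

These operators are positive, have finite trace $\varphi_\beta(1)$, and reproduce $R$ on all words. Taking $a_i=c_i|v\rangle\langle v|$ in (9), with $v\in\mathcal K_\alpha$ arbitrary, gives (8) in each block. Lemma A.2 now yields statement 1. ∎

## C Proof of the finite-replica theorem

Necessity follows from Theorem 4.1. The lower bound is Example 2.1, in which every Crooks matrix of order below $r$ has all entries equal to one. For sufficiency, assume positivity up to order $N$.

*Step 1: the rank of the work output.* Set all temperatures to $\beta_0$, and let $n\le N$. The class function $\pi\mapsto R_\pi$ is positive definite on $S_n$. It therefore equals $\sum_\lambda q_\lambda\chi^\lambda$ with $q_\lambda\ge0$, where the $\chi^\lambda$ are the irreducible characters. Its values are positive, so $q_{(n)}>0$.

By the Frobenius formula, the corresponding coefficients of $(z_\rho)_\pi$ and $(z_\sigma)_\pi$ are the Schur functions $s_\lambda(Z_\rho)$ and $s_\lambda(Z_\sigma)$. These are positive if $\lambda$ has no more rows than the rank, and zero otherwise. Since $(z_\rho)_\pi=(z_\sigma)_\pi R_\pi$ and products of characters are characters,

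$$
s_\lambda(Z_\rho)\ge q_{(n)}\,s_\lambda(Z_\sigma),\qquad s_\lambda(Z_\rho)\ge q_\lambda\,s_{(n)}(Z_\sigma).
$$

Take $\lambda=(1^n)$. The first inequality gives $r'\le r$. The second gives $q_{(1^n)}=0$ for $r<n\le N$.

The $q_{(1^n)}$ are the elementary symmetric functions associated with the power sums $R(x_{\beta_0}^n)$. By Newton's identities there are complex numbers $\alpha_1,\dots,\alpha_r$ with $R(x_{\beta_0}^n)=\sum_i\alpha_i^n$ for $1\le n\le N$.

Multiply each $\alpha_i$ by each eigenvalue of $Z_\sigma$. This gives $rr'\le r^2$ numbers whose first $r^2$ power sums equal those of the eigenvalues of $Z_\rho$. So the non-zero ones are exactly those $r$ eigenvalues. Hence $k=r/r'$ is an integer, and exactly $k$ of the $\alpha_i$ are non-zero. Let $\hat\alpha$ be the $k\times k$ diagonal matrix that they form.

*Step 2: trace identities at all temperatures.* Let $n\le N$, and suppose that $\sum_\pi c_\pi\operatorname{tr}_\pi(Y_1,\dots,Y_n)=0$ for all $k\times k$ matrices. Then $\sum_\pi c_\pi P_\pi=0$ on $(\mathbb C^k)^{\otimes n}$. By (7),

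$$
\sum_{\pi,\pi'}\bar c_\pi c_{\pi'}R_{\pi^{-1}\pi'}(\vec\beta_0)=\sum_{\pi,\pi'}\bar c_\pi c_{\pi'}\operatorname{tr}[\hat\alpha^{\otimes n}P_{\pi'}P_\pi^\dagger]=0,
$$

where $\vec\beta_0=(\beta_0,\dots,\beta_0)$.

For $\vec\beta\in D^n$, enlarge this Crooks matrix by the index $(\mathrm{id},2\vec\beta-\vec\beta_0)$, whose temperatures lie in $J$. The enlarged matrix is defined and positive semidefinite, so it annihilates the vector $(c,0)$. Its new row gives $\sum_\pi c_\pi R_\pi(\vec\beta)=0$.

Set $R(1)=k$. Then $R$ obeys every multilinear trace identity of $k\times k$ matrices when words of total length at most $N$ are substituted. This follows by treating each occurrence of a letter as a separate variable.

*Step 3: a matrix model.* Let $d=k^2$. Razmyslov's theorem [16] states that, for $k\times k$ matrices, $\operatorname{tr}[Y_1\cdots Y_{d+1}]$ is a multilinear polynomial in traces of shorter products.

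Substitute $d$ letters for $Y_1,\dots,Y_d$ and a word for $Y_{d+1}$, apply Step 2, and iterate. This gives a linear projection $a\mapsto\bar a$ from $\mathcal A$ onto the span $\mathcal A_{<d}$ of words of length below $d$. It never raises degrees, and

$$
R(ay)=R(\bar ay)\qquad\text{whenever }\deg a+\deg y\le N. \tag{13}
$$

Let $\mathcal B$ be the quotient of $\mathcal A_{<d}$ by the null space of the symmetric form $R(ab)$, and define $a\cdot b=\overline{ab}$. Since $4(d-1)\le2k^3\le N$, equation (13) and cyclicity give, for $a,b,c,y\in\mathcal A_{<d}$,

$$
R((a\cdot b)y)=R(a\,\overline{by})=R(b\,\overline{ya}),
$$

$$
R(((a\cdot b)\cdot c)y)=R(abcy)=R((a\cdot(b\cdot c))y).
$$

The first line shows that the product is well defined on $\mathcal B$. The second shows that it is associative. So $\mathcal B$ is a unital algebra, generated by the letters, on which $R$ is a trace. By (13), products of total degree at most $N$ have the same trace in $\mathcal B$ as in $\mathcal A$.

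For $k\times k$ matrices, $\sum_{\pi\in S_{k+1}}\operatorname{sgn}(\pi)\operatorname{tr}_\pi=0$. Since $(k+1)(d-1)\le 2k^3\le N$, Step 2 shows that $R$ obeys this identity on all of $\mathcal B$.

A trace on a unital complex algebra that obeys this identity and has $R(1)=k$ is the character of a semisimple $k$-dimensional representation [17]. We obtain $k\times k$ matrices $\Omega_\beta$, acting semisimply, whose traces reproduce $R$ on words of length at most $N$.

*Step 4: positivity of the matrices.* The $r\times r$ families $Z_\sigma(\beta)\otimes\Omega_\beta$ and $Z_\rho(\beta)$ have equal traces on words of length at most $r^2$. By Razmyslov's theorem they have equal traces on all words. So the $\Omega_\beta$ reproduce $R$ on all words. Taking powers of one letter shows that each $\Omega_\beta$ has strictly positive eigenvalues.

Thus $Z_\sigma$ and $\Omega$ define semisimple representations of the free group on $D$. By Chevalley's theorem [18], a tensor product of finite-dimensional semisimple complex representations of any group is semisimple. Semisimple representations of $\mathcal A$ with equal traces are equivalent. Hence there is a single invertible matrix $W$ with

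$$
Z_\sigma(\beta)\otimes\Omega_\beta=WZ_\rho(\beta)W^{-1}\qquad\text{for all }\beta\in D .
$$

Each $\Omega_\beta$ is therefore diagonalisable, and $Z_\sigma(\beta)^{it}\otimes\Omega_\beta^{it}=WZ_\rho(\beta)^{it}W^{-1}$ for real $t$. Every product of matrices $\Omega_\beta^{it}$ then has norm at most $\|W\|\,\|W^{-1}\|$. A bounded matrix group preserves some inner product. In that inner product all $\Omega_\beta^{it}$ are unitary, so each $\Omega_\beta$ is a positive operator.

*Step 5: condition (8).* Let $Y$ be the Hermitian matrix on the left of (8), and let $m\le k$. Take the Crooks matrix indexed by all pairs $(\pi,(b_{i_1},\dots,b_{i_m}))$, with coefficients $\operatorname{sgn}(\pi)c_{i_1}\cdots c_{i_m}$. Its quadratic form is

$$
m!\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\operatorname{tr}_\pi(Y,\dots,Y)=(m!)^2e_m(Y),
$$

where $e_m(Y)$ is the $m$th elementary symmetric function of the eigenvalues. So all $e_m(Y)\ge0$. Then $\det(t+Y)>0$ for every $t>0$, which means $Y\ge0$. Lemma A.2 now gives the process.

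If $\sigma$ is pure, the positive matrices $\Omega_\beta=Z_\rho(\beta)/z_\sigma(\beta)$ already reproduce $R$. Only Step 5 is then needed, with $k=r$. ∎

## D Proofs for multiple and correlated processes

*Proof of Corollary 4.3.* Part 1 follows from multiplicativity and Lemma A.1.

For part 2, we have $z_\rho z_\eta=z_\sigma z_\eta z_\omega$. On words of each fixed length, $z_\eta$ is analytic and not identically zero, so it cancels. Theorem 4.1 then gives the process.

For part 3, passing to $m$ copies replaces $R$ by $R^m$, and Theorem 4.1 applies. ∎

*Proof of Proposition 4.4.* Suppose $\rho$ is mixed and $\rho\cong\rho_m^{\otimes m}$. Then $\rho_m$ has two largest eigenvalues $p_1\ge p_2>0$. The second entry in the decreasing list of eigenvalues of $\rho$ is $p_1^{m-1}p_2$, and this value has multiplicity at least $m$. A non-zero eigenvalue of $\rho$ has finite multiplicity, so this cannot hold for all $m$.

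If $\rho$ is pure, any such decomposition gives an $m$th convolution root of $\mu_\rho$. Conversely, given a root $\mu_m$, let $\rho_m$ be the pure state defined by the constant function in $L^2(\mu_m)$, with multiplication by $E$ as Hamiltonian. It is admissible, and Lemma A.1 gives $\rho\cong\rho_m^{\otimes m}$. ∎

*Proof of Theorem 4.5.* Let $|\psi\rangle$ and $|\phi\rangle$ be the canonical purifications of $\rho$ and $\sigma$. Their reference spaces $\mathcal R$ and $\mathcal R'$ are the complex conjugates of the two supports. Weighting by $e^{-\beta H}$ and tracing out the system leaves the conjugates of $Z_\rho(\beta)$ and $Z_\sigma(\beta)$. Conjugation maps instruments to instruments, so we may read (6) on the reference spaces.

The instruments from $\mathcal R'$ to $\mathcal R$ are exactly the maps

$$
\mathcal I(\Delta)[X]=\operatorname{tr}_A[\Pi(\Delta)WXW^\dagger],
$$

where $W:\mathcal R'\to\mathcal R\otimes\mathcal H_A$ is an isometry and $\Pi$ is a spectral measure on $\mathcal H_A$ [19].

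Given such data, put $H_A=\int E\,\Pi(dE)$ and $|\Phi\rangle=W|\phi\rangle$. Let $H_{\rm out}$ be the sum of $H_A$ and the Hamiltonian of $\sigma$. For $v\in\mathcal R$, define the partial inner products $\psi_v=\langle v|\psi\rangle$ and $\Phi_v=\langle v|\Phi\rangle$. By Tonelli's theorem, (6) says that

$$
\langle\psi_v|e^{-\beta H}|\psi_v\rangle=\langle\Phi_v|e^{-\beta H_{\rm out}}|\Phi_v\rangle\qquad\text{for all }v\in\mathcal R,\ \beta\in J .
$$

By uniqueness of Laplace transforms, this holds if and only if $\psi_v$ and $\Phi_v$ have the same energy distribution for every $v$.

Suppose a general process exists, with intertwiner $U$. Then $U|\psi\rangle$ purifies $\sigma$, so it equals $W|\phi\rangle$ for some isometry $W$. Thus $\Phi_v=U\psi_v$, and the distributions agree.

Conversely, suppose the distributions agree. Polarisation gives

$$
\langle\psi_v|e^{-iHt}|\psi_{v'}\rangle=\langle\Phi_v|e^{-iH_{\rm out}t}|\Phi_{v'}\rangle
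$$

for all $v,v',t$. So $e^{-iHt}\psi_v\mapsto e^{-iH_{\rm out}t}\Phi_v$ extends to an isometry $U$ on $\mathcal H_\rho$ that intertwines the time evolutions. It satisfies $U|\psi\rangle=|\Phi\rangle$. Hence $\tau=U\rho U^\dagger$ has marginal $\sigma$, which proves part 1.

For part 2, a product output gives $z_\rho=z_\sigma z_\omega$ by multiplicativity. Conversely, if $z_\rho=z_\sigma z_\omega$, then Theorem 4.1 gives $\tau\cong\rho\cong\sigma\otimes\omega$. So $S(\tau)=S(\sigma)+S(\omega)$, and all three entropies are finite. The mutual information of $\tau$ vanishes, and therefore $\tau=\sigma\otimes\omega$. ∎
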